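\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amssymb,amsmath,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{ex}[te]{Example}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\o{\omega}
\def\k{\kappa}
\def\l{\lambda}
\def\s{\sigma}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\CP{{\mathcal P}}
\def\la{\langle}
\def\ra{\rangle}
\def\ce{\hookrightarrow_c}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Col}{Col}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large\bf MINIMAL DECOMPOSITIONS AND COPIES OF ORDINALS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
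\noindent
Let $\P(\a)$ be the set of subsets of an infinite ordinal $\a$ having order type $\a$, ordered by inclusion.
Kurili\'c proved a dichotomy for its separative quotient. Either it is $\s$-closed and contains a complete copy of a finite power of $(P(\o)/\mathrm{Fin})^+$, or it contains a complete copy of $(P(\l)/[\l]^{<\l})^+$ with $\l$ regular and uncountable, and so collapses $\o_2$ to $\o$.

We give a short proof, which yields the same power and the same $\l$.
We cut an indecomposable ordinal $\g$ into $\cf(\g)$ intervals so that the strict upper bound of their order types is as small as possible.
Minimality gives one description of copies, valid for all $\g$. The complete embedding and the $\s$-closedness then follow from one selection lemma.
\end{abstract}

\section{Introduction}\label{S1}
A {\it copy} of an ordinal $\a$ is a set $A\subset\a$ whose order type $\tp(A)$ equals $\a$.
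The poset $\P(\a)$ of all copies, ordered by inclusion, was studied as a forcing notion by Kurili\'c, in \cite{Kord} for countable $\a$ and in \cite{Kunc} in general.
His results compare its separative quotient $\sq\P(\a)$ with the posets $\CP_\l:=(P(\l)/[\l]^{<\l})^+$.

To state them we need his five classes of exponents.
Let $\d>0$ and $\k:=\cf(\o^\d)$. Call an ordinal $\theta>0$ a {\it $\k$-limit} iff $\theta=\sup\{\eta<\theta:\cf(\eta)=\k\}$.
The classes are as follows, where in (B)--(E) it is assumed that $\k=\cf(\d)>\o$.
\begin{itemize}\itemsep=-0.7mm
\item[(A)] $\k=\o$; equivalently, $\d$ is a successor or has cofinality $\o$;
\item[(B)] $\d=\theta+\k$, for a $\k$-limit $\theta$ with $\cf(\theta)=\o$;
\item[(C)] $\d=\theta+\k$, for a $\k$-limit $\theta$ with $\o<\cf(\theta)<\k$;
\item[(D)] $\d=\theta+\k$, with $\theta=0$ or $\cf(\theta)\geq\k$;
\item[(E)] $\d$ is a $\k$-limit.
\end{itemize}
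Put $\l_\d:=\o$ in cases (A) and (B), $\l_\d:=\cf(\theta)$ in case (C), and $\l_\d:=\k$ in cases (D) and (E).
The main result of \cite{Kunc} (Theorems 4.10 and 4.11 there) can now be stated.

\begin{te}[Kurili\'c]\label{main}
Each ordinal $\d>0$ belongs to exactly one of the classes {\rm(A)--(E)}, and $\CP_{\l_\d}$ completely embeds in $\sq\P(\o^\d)$.
In cases {\rm(A)} and {\rm(B)} this poset is $\s$-closed and forcing equivalent to an iteration $\CP_\o\ast\pi$, with $\pi$ forced to be $\o$-distributive.

Further, let $\a=\o^{\d_1}+\dots+\o^{\d_k}+m$, where $k\geq1$, $\d_1\geq\dots\geq\d_k>0$ and $m<\o$.

{\rm(a)} If every $\d_j$ is in class {\rm(A)} or {\rm(B)}, then $\sq\P(\a)$ is $\s$-closed and $(\CP_\o)^k$ completely embeds in it.

{\rm(b)} If some $\d_j$ is in another class, then $\l:=\l_{\d_j}$ is regular and uncountable, $\CP_\l$ completely embeds in $\sq\P(\a)$, and $\P(\a)$ collapses $\o_2$ to $\o$. When $\cc(\CP_\l)=(2^{|\a|})^+$, we also have $\ro\sq\P(\a)\cong\Col(\o,2^{|\a|})$.
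\end{te}

The proof in \cite{Kunc}, the only one we know of, begins with the classification, which is obtained from the Cantor normal form of $\d$ in base $\k$.
It then uses three descriptions of copies (Proposition 4.6(b),(c) and Claim 4.9), two embedding theorems (4.7 and 4.8), and two different proofs of $\s$-closedness, for (A) and for (B).

Here we define the relevant cardinal by a minimality condition and work with all $\d$ at once.
There is one description of copies (Lemma \ref{copies}), followed by a selection lemma with two short cases (Lemma \ref{select}) that gives both the embedding and the closure.
The classes (A)--(E) play no part in the proof of the dichotomy. They appear only when we check that our cardinal is $\l_\d$.

Several ingredients are Kurili\'c's. The factorization of $\P(\a)$, the measuring of a set by the types of its traces on intervals, and the diagonal choice of traces come from \cite{Kord,Kunc}. Grouping intervals by their types is adapted from the proof of Theorem 4.8 of \cite{Kunc}.
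What we add is the minimal choice of the intervals and the merging of the four constructions into one lemma.
As in \cite{Kunc}, the statements about collapsing are deduced from the embedding by Shelah's theorem on $\CP_\l$ \cite{She}. No result of \cite{Kord} or \cite{Kunc} is assumed.

Section \ref{S2} lists the standard facts we use. Section \ref{S3} reduces the problem to the ordinals $\o^\d$, which are treated in Section \ref{S4}.

\section{Preliminaries}\label{S2}
\paragraph{Partial orders and forcing}
All our posets have a largest element.
We write $p\leq^*q$ iff every $r\leq p$ is compatible with $q$. The {\it separative quotient} $\sq\P$ is the partial order induced by the preorder $\leq^*$, and $\ro\sq\P$ is its Boolean completion. Both are forcing equivalent to $\P$.
A poset is {\it $\s$-closed} iff decreasing $\o$-sequences have lower bounds.
A map $f:\P\to\Q$ is a {\it complete embedding}, $f:\P\ce\Q$, iff it preserves order and incompatibility and every $q\in\Q$ has a {\it reduction}, that is, some $r\in\P$ such that $f(r')$ is compatible with $q$ for all $r'\leq r$.

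\begin{fac}[Folklore]\label{folk}
{\rm(a)} The operation $\sq$ commutes with finite products. Finite products preserve $\s$-closedness and complete embeddings, and each factor completely embeds in the product.

{\rm(b)} If $f:\P\ce\Q$, then $\Q$ is forcing equivalent to an iteration $\P\ast\pi$.

{\rm(c)} If $f:\P\ce\Q$, then $[p]\mapsto[f(p)]$ is a complete embedding of $\sq\P$ in $\sq\Q$.
\end{fac}
\dok
We recall the reason for (c).
Passing from $\leq$ to $\leq^*$ changes neither compatibility nor reductions, so only monotonicity needs checking.
Let $p\leq^*p'$ and $q\leq f(p)$. A reduction of $q$ is compatible with $p$, so it has an extension $r'\leq p'$. Then $f(r')$, and hence $f(p')$, is compatible with $q$.
\kdok

\paragraph{Collapsing algebras}
We have $\CP_\l=\sq\la[\l]^\l,\subset\ra$. By $\cc(\P)$ we denote the least cardinal $\mu$ such that $\P$ has no antichain of size $\mu$, and by $\Col(\o,\mu)$ the completion of $\la{}^{<\o}\mu,\supset\ra$.

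\begin{fac}\label{col}
Let $\l$ and $\mu$ be uncountable cardinals, with $\l$ regular.

{\rm(a)} $\CP_\l$ has an antichain of size $\l^+$ {\rm(\cite{Kun}, Theorem II.1.2)}.

{\rm(b)} If $\CP_\l$ has an antichain of size $\mu$, then it collapses $\mu$ to $\o$ {\rm(Shelah \cite{She})}.

{\rm(c)} If a separative poset of size $\mu$ collapses $\mu$ to $\o$, then its completion is isomorphic to $\Col(\o,\mu)$ {\rm(\cite{Jech}, Lemma 26.7)}.
\end{fac}

\paragraph{Indecomposable ordinals}
Order type is monotone under inclusion. So a subset of $\a$ containing a copy is a copy, and copies of a limit ordinal are cofinal in it.
Let $\g=\o^\d$, where $\d>0$. Then $\g$ is closed under addition and $\b+\g=\g$ for $\b<\g$; thus its nonempty final segments have type $\g$.
The cofinality of $\g$ is $\o$ for successor $\d$ and $\cf(\d)$ for limit $\d$.
Also, $\o^\k=\k$ for uncountable cardinals $\k$ (ordinal exponentiation). See \cite{Sier} for this arithmetic.

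\section{Factorization of $\P(\a)$}\label{S3}
The next statement is Theorem 3.2 of \cite{Kunc}. We include a direct proof.

\begin{lem}\label{prod}
For $\a$ as in Theorem \ref{main} we have $\P(\a)\cong\prod_{j=1}^k\P(\o^{\d_j})$.
\end{lem}
\dok
Write $\a=\g+\a'$, where $\g=\o^{\d_1}$, and let $n$ be the number of $j$ with $\d_j=\d_1$.
The other terms have sum less than $\g$, so $\a'<\g n\leq\a$. Hence $\b+\a'<\b+\g n=\g n\leq\a$ for all $\b<\g$.
A copy $A$ of $\a$ satisfies $\a\leq\tp(A\cap\g)+\a'$, so $\tp(A\cap\g)=\g$ and, by left cancellation, $\tp(A\setminus\g)=\a'$.
Conversely, these two equalities imply $\tp(A)=\a$.
Thus $\P(\a)\cong\P(\g)\times\P(\a')$. Since $\P(m)$ is a singleton, induction on $k$ finishes the proof.
\kdok

\section{The factors $\P(\o^\d)$}\label{S4}
\paragraph{Minimal decompositions}
Let $\g=\o^\d$, where $\d>0$, and let $\k=\cf(\g)$.
A {\it decomposition} of $\g$ is a presentation $\g=\sum_{\xi<\k}L_\xi$ as an ordered sum of nonempty intervals, called {\it blocks}.
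Cutting $\g$ along a closed cofinal set of type $\k$ gives a decomposition whose blocks have types $<\g$. So we can define $\rho\leq\g$ by
$$
\rho:=\min\{\b:\g\mbox{ has a decomposition with all blocks of type}<\b\}.
$$
We fix a decomposition $\g=\sum_{\xi<\k}L_\xi$ with $\tp(L_\xi)<\rho$ for all $\xi$.
By minimality $\rho=\sup_{\xi<\k}(\tp(L_\xi)+1)$, so $\cf(\rho)\leq\k$. Therefore
$$
\l:=\begin{cases}\cf(\rho),&\mbox{if $\rho$ is a limit ordinal},\\ \k,&\mbox{if $\rho$ is a successor ordinal},\end{cases}
$$
is a regular cardinal and $\o\leq\l\leq\k$. For $A\subset\g$ and $\b<\rho$ let
$$
S(A,\b):=\{\xi<\k:\tp(A\cap L_\xi)\geq\b\}.
$$

\begin{lem}\label{copies}
A set $A\subset\g$ is a copy of $\g$ iff $|S(A,\b)|=\k$ for all $\b<\rho$.
\end{lem}
\dok
Suppose that $A$ is a copy and $S(A,\b)\subset\eta<\k$.
As $A$ is cofinal in $\g$, the set $\bigcup_{\xi\geq\eta}A\cap L_\xi$ is a final segment of $A$ meeting $\k$ blocks.
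It has type $\g$, and its nonempty traces on the blocks decompose it into intervals of type $<\b$. Hence $\b\geq\rho$.

Conversely, if the condition holds, the regularity of $\k$ lets us choose a strictly increasing $g:\k\to\k$ with $g(\xi)\in S(A,\tp(L_\xi))$ for all $\xi$.
Then $\tp(A)\geq\sum_{\xi<\k}\tp(A\cap L_{g(\xi)})\geq\sum_{\xi<\k}\tp(L_\xi)=\g$.
\kdok

\begin{ex}\rm
Minimality is essential. Let $\g=\o_1^\o\cdot\o_1$ (ordinal operations), so $\k=\o_1$, and take the obvious decomposition into blocks of type $\o_1^\o$.
A set whose trace on the block with index $\o\zeta+n$ has type $\o_1^n$, for all $\zeta<\o_1$ and $n<\o$, is a copy, although none of its traces has full type.
A minimal decomposition uses blocks of the types $\o_1^n$, and gives $\rho=\o_1^\o$ and $\l=\o$.
\end{ex}

\paragraph{Complete embeddings and $\s$-closedness}
\begin{lem}\label{select}
There is a partition $\la E_\mu:\mu<\l\ra$ of $\g$, possibly with empty parts, having the following property.
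For any copies $A_\nu$, $\nu<\l$, there is a strictly increasing $s:\l\to\l$ such that, for every $T\in[\l]^\l$,
$$\textstyle
B_T:=\bigcup_{\nu\in T}(A_\nu\cap E_{s(\nu)})\ \mbox{ is a copy of }\g.
$$
\end{lem}
\dok
Fix a nondecreasing sequence $\la\b_\nu:\nu<\l\ra$ cofinal in $\rho$; if $\rho$ is a successor, take the constant sequence with value $\max\rho$.
Then for $\b<\rho$ and $T\in[\l]^\l$ there are $\l$ many $\nu\in T$ with $\b_\nu\geq\b$.
By Lemma \ref{copies} we have to arrange that $|S(B_T,\b)|=\k$.

If $\l=\k$, let $E_\mu:=L_\mu$ and choose $s$ strictly increasing with $s(\nu)\in S(A_\nu,\b_\nu)$.
Then $S(B_T,\b)$ contains $s(\nu)$ for each of the $\k$ many $\nu\in T$ with $\b_\nu\geq\b$.

If $\l<\k$, then $\rho$ is a limit ordinal. Put the block $L_\xi$ into $E_\mu$ for the least $\mu$ with $\tp(L_\xi)<\b_\mu$.
To define $s(\nu)$, take $\eta<\l$ above $\nu$ and above all earlier values of $s$.
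The set $S(A_\nu,\b_\eta)$ has size $\k=\cf(\k)>\l$, so for $\k$ many of its elements $\xi$ the blocks $L_\xi$ lie in one part $E_\mu$.
For these $\xi$ we have $\b_\eta\leq\tp(L_\xi)<\b_\mu$, so $\mu>\eta$. Let $s(\nu):=\mu$.
Now $|S(A_\nu\cap E_{s(\nu)},\b_\nu)|=\k$, and any one $\nu\in T$ with $\b_\nu\geq\b$ shows that $|S(B_T,\b)|=\k$.
\kdok

\begin{te}\label{factor}
$\CP_\l\ce\sq\P(\g)$. If $\l=\o$, then $\sq\P(\g)$ is $\s$-closed.
\end{te}
\dok
For $T\subset\l$ let $E[T]:=\bigcup_{\mu\in T}E_\mu$.
Given a copy $A$, apply Lemma \ref{select} to the constant sequence with value $A$, and let $R_A\in[\l]^\l$ be the range of $s$. Then
\begin{equation}\label{e1}
|T\cap R_A|=\l\ \Rightarrow\ A\cap E[T]\in\P(\g).
\end{equation}
If $A\subset E[T]$, then $A\cap E[\l\setminus T]=\emptyset$, and (\ref{e1}) gives $|R_A\setminus T|<\l$. Thus
\begin{equation}\label{e2}
A\subset E[T]\ \Rightarrow\ |T\cap R_A|=\l.
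\end{equation}

Let $R:=R_\g$ and $\Q:=\{A\in\P(\g):A\subset E[R]\}$.
By (\ref{e1}), $E[T]$ is a copy for every $T\in[R]^\l$. So $\Q\cong\P(\g)$, and $T\mapsto E[T]$ is an order preserving map from $\la[R]^\l,\subset\ra$ to $\Q$.
It preserves incompatibility, because if $E[T]\cap E[U]=E[T\cap U]$ contains a copy, then $|T\cap U|=\l$ by (\ref{e2}).
For $A\in\Q$ the set $R\cap R_A$ has size $\l$ by (\ref{e2}), and it is a reduction of $A$ by (\ref{e1}).
So the map is a complete embedding, and Fact \ref{folk}(c) gives $\CP_\l\ce\sq\P(\g)$.

Now let $\l=\o$ and let $C_0\geq^*C_1\geq^*\dots$ be copies.
By the definition of $\leq^*$, we can shrink $C_n$ to a copy inside $C_0$, shrink that to a copy inside $C_1$, and so on. Hence $A_n:=C_0\cap\dots\cap C_n$ is a copy.
Lemma \ref{select} provides a copy $B=\bigcup_{i<\o}(A_i\cap E_{s(i)})$.
For any $n<\o$ and any copy $D\subset B$, the set $D\cap E[\o\setminus s(n)]$ is a copy by (\ref{e1}), and it is contained in $\bigcup_{i\geq n}A_i\subset C_n$.
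Thus $B\leq^*C_n$ for all $n$.
\kdok

\paragraph{The value of $\l$}
Theorem \ref{factor} is the dichotomy for the factors. It remains to express $\l$ in terms of $\d$.

\begin{lem}\label{value}
The exponent $\d$ belongs to exactly one of the classes {\rm(A)--(E)}, and $\l=\l_\d$.
\end{lem}
\dok
If $\k=\o$, then only (A) holds, and $\l=\o$. Let $\k>\o$.
For every $\eta$, the least ordinal of cofinality $\k$ above $\eta$ is $\eta+\k$.
Let $\theta:=\sup\{\eta<\d:\cf(\eta)=\k\}$. If $\theta=\d$, we have (E). Otherwise $\d=\theta+\k$.
Then either (D) holds, or $\theta>0$ and $\cf(\theta)<\k$. In the latter case the supremum is not attained, so $\theta$ is a $\k$-limit and (B) or (C) holds.

Next we compute $\rho$ in each class, with $\theta$ as in the definition of that class. Note that
\begin{equation}\label{e3}
\eta+\k<\d\ \Rightarrow\ \rho>\o^\eta,
\end{equation}
since $\rho\leq\o^\eta$ implies $\g\leq\o^\eta\k=\o^{\eta+\k}$.

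In case (E), (\ref{e3}) applies to all $\eta<\d$. So $\rho=\g$ and $\l=\k$.

In cases (B) and (C), (\ref{e3}) applies to all $\eta<\theta$, so $\rho\geq\o^\theta$.
On the other hand, $\g=\o^\theta\k$, and each of these $\k$ intervals of type $\o^\theta$ is a $\cf(\theta)$-sum of intervals of smaller type.
The ordinal product $\cf(\theta)\cdot\k$ equals $\k$, so this is a decomposition of $\g$. Hence $\rho=\o^\theta$ and $\l=\cf(\theta)$.

In case (D), $\g=\o^\theta\k$ gives $\rho\leq\o^\theta+1$.
A sum of fewer than $\k$ ordinals below $\o^\theta$ is below $\o^\theta$. This is trivial for $\theta=0$. Otherwise it follows by induction on the length, since $\o^\theta$ is closed under addition and has cofinality $\geq\k$.
So a $\k$-sum of such ordinals is at most $\o^\theta<\g$. Hence $\rho=\o^\theta+1$ and $\l=\k$.

The cofinality of $\rho$ is thus $\o$ in (B), strictly between $\o$ and $\k$ in (C), $1$ in (D) and $\k$ in (E). So the classes are disjoint.
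\kdok

\paragraph{The posets $\P(\a)$. Proof of Theorem \ref{main}}
Theorem \ref{factor} and Lemma \ref{value} give the classification, the embedding $\CP_{\l_\d}\ce\sq\P(\o^\d)$, and $\s$-closedness in cases (A) and (B).
In these two cases $\P(\o^\d)$ is forcing equivalent to some $\CP_\o\ast\pi$ by Fact \ref{folk}(b). The iteration adds no $\o$-sequences of ordinals, so neither does its second step; that is, $\pi$ is forced to be $\o$-distributive.

By Lemma \ref{prod} and Fact \ref{folk}(a), $\sq\P(\a)\cong\prod_{j=1}^k\sq\P(\o^{\d_j})$.
The same fact now gives (a), as well as the embedding $\CP_\l\ce\sq\P(\a)$ in (b).
By Fact \ref{col}(a),(b), in case (b) the poset $\sq\P(\a)$ collapses to $\o$ every uncountable cardinal below $\cc(\CP_\l)$, in particular $\l^+\geq\o_2$.
Finally, let $\cc(\CP_\l)=(2^{|\a|})^+$. Then $\sq\P(\a)$ collapses $2^{|\a|}$ to $\o$ and has an antichain of size $2^{|\a|}$. Being a quotient of a subset of $P(\a)$, it has size exactly $2^{|\a|}$, and Fact \ref{col}(c) applies.
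\kdok

\end{document}
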